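\documentclass{ws-procs975x65}

\begin{document}

\title{UNIVERSAL AMPLITUDES IN THE CONFORMAL WINDOW\\ OF QCD LIKE THEORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum generated by a fermion mass near the upper end of the conformal
window is studied. The ratio of the gluonic scale to the meson mass, known so
far with exponential accuracy, is calculated with its prefactor and two further
corrections. The corrections to scaling of glueball and meson masses are
related by a universal number, which is calculated to four orders. This gives a
signature for the conformal window that does not require the coupling to be
tuned to the fixed point.
\end{abstract}

\bodymatter

\section{Introduction}\label{sec1}

In a gauge theory with an infrared stable fixed point, a physical mass $M_X$
depends on a small bare fermion mass $m^{(0)}$ as
\begin{equation}
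M_X=A_X\,(m^{(0)})^{\eta_*}\left[1+c_X\,(m^{(0)})^{\omega\eta_*}+\dots\right],
\qquad \eta_*=\frac{1}{1+\gamma_*}.
\label{scal}
\end{equation}
Here $\gamma_*$ is the mass anomalous dimension and $\omega$ is the slope of
the beta function at the fixed point. The amplitudes $A_X$ and $c_X$ depend on
the cutoff and on the bare coupling. As in other critical phenomena, the ratios
$A_X/A_Y$ and $c_X/c_Y$ do not.\cite{Weg,PHA}

Miransky\cite{M1,M2} proposed the leading term of Eq.~(\ref{scal}), together
with the lightness of glueballs, as a signature for the conformal window. He
took the coupling to be close to its fixed point value $\alpha^*$, set the meson
mass equal to twice the fermion mass $m$, and estimated that glueball masses
are of the order of
\begin{equation}
\Lambda_{YM}\sim m\exp\left(-\frac{6\pi}{11N_c\,\alpha^*}\right).
\label{old}
\end{equation}
In this paper both parts of the signature are improved. Let $M_P$ be the mass
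of the lightest flavor nonsinglet pseudoscalar meson, let $\Lambda_{YM}$ be the
$\overline{\rm MS}$ scale of the pure Yang-Mills theory that remains at low
energies, and put $R=\Lambda_{YM}/M_P$. The derivation applies to any simple
gauge group and fermion representation. For SU(3) with $N_f=33/2-\Delta$
fundamental flavors, the results are as follows.

\begin{enumerate}

\item At the fixed point,
\begin{equation}
R_*=1.9027\,\Delta^{-51/121}
\exp\left[-\frac{321}{44\Delta}+0.05340\,\Delta-0.01945\,\Delta^2
+O(\Delta^3\ln\Delta)\right].
\label{R3}
\end{equation}
The next order in $\Delta$ would require the six-loop beta function. The
ratio $R_*$ can also be expressed through $\gamma_*$, see Eq.~(\ref{Rgam}).

\item The correction amplitudes of glueballs and mesons satisfy
$c_{gl}/c_P=1-1/w$, where
\begin{equation}
w=\frac{88}{107}+0.03433\,\Delta-0.00085\,\Delta^2+0.00133\,\Delta^3
+O(\Delta^4\ln\Delta).
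\label{w3}
\end{equation}
As $\Delta\to0$, $c_{gl}/c_P\to-19/88$.

\item For any weak coupling, on either side of the fixed point, the measured
slopes $\eta_X=d\ln M_X/d\ln m^{(0)}$ obey
\begin{equation}
\frac{1}{1+\gamma_*}=\eta_P+w\,\delta+v\,\delta^2+O(\delta^3),
\qquad \delta\equiv\eta_{gl}-\eta_P,
\label{main}
\end{equation}
with $v=0.2102+O(\Delta)$. The remainder is uniform as $\Delta\to0$, although
the approach to Eq.~(\ref{scal}) becomes infinitely slow in that limit.

\end{enumerate}

The leading scaling law was developed further in Refs.~\refcite{DZ} and
\refcite{DLPPR}. In the latter, the mass ratio is again estimated by
Eq.~(\ref{old}). The closest later work on $R_*$ is that of Marcarelli, Miesch
and Neil,\cite{MMN} who rederived the leading exponential at large $N_c$ in a
mass dependent scheme, with a prefactor that depends on an assumed critical
coupling. Chung and Nogradi\cite{CN} combined nonrelativistic QCD with the
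Banks-Zaks expansion to calculate ratios of meson decay constants to meson
masses. We treat the meson as they do. For the gluonic sector we use the
decoupling method of the ALPHA collaboration,\cite{ALPHA} whose mass scaling
function is closely related to our $\eta_{gl}$.

Corrections to scaling have been studied for the fermion mass in the ladder
approximation,\cite{SD} and they have been included in lattice fits, with the
amplitudes as free parameters.\cite{Cheng} The idea of cancelling such
corrections in a product of observables comes from statistical
mechanics.\cite{Has} All the loop coefficients used below are published. To our
knowledge, the three results above and their general forms are new.

\section{Spectrum in the conformal window in QCD-like theories}\label{sec2}

\subsection{General description}\label{2a}

Consider $N_f$ Dirac fermions of equal mass in a representation with Casimir
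$C_F$ and index $T_F$. Let $C_A$ be the adjoint Casimir, $T=N_fT_F$ and
$a=\alpha/4\pi$. In the $\overline{\rm MS}$ scheme,
\begin{eqnarray}
\dot a&\equiv&\frac{da}{d\ln\mu}=-2a^2(\beta_0+\beta_1a+\beta_2a^2+\dots),\\
\gamma(a)&\equiv&-\frac{d\ln m(\mu)}{d\ln\mu}=6C_Fa\,(1+g_1a+g_2a^2+g_3a^3+\dots),
\end{eqnarray}
with $\beta_0=\frac{11}{3}C_A-\frac43T$. We take $\beta_1,\dots,\beta_4$ from
Ref.~\refcite{beta} and $g_1,g_2,g_3$ from Ref.~\refcite{gam}. The distance from
the upper end of the window\cite{BZ} is measured by
\begin{equation}
\epsilon=\frac{\beta_0}{B_0},\qquad B_0=C_AK,\qquad K=7C_A+11C_F .
\end{equation}
Each loop coefficient $X$ is a polynomial in $N_f$, which we write as
$X=X^{(0)}+X^{(1)}\epsilon+X^{(2)}\epsilon^2+\dots$. In particular,
\begin{eqnarray}
\beta_1&=&-B_0+(5C_A+3C_F)B_0\,\epsilon,\qquad
g_1^{(0)}=\tfrac73C_A+\tfrac12C_F,\nonumber\\
\beta_2^{(0)}&=&-\tfrac{1127}{24}C_A^3-\tfrac{77}{3}C_A^2C_F+\tfrac{11}{2}C_AC_F^2 .
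\label{low}
\end{eqnarray}

Numbers will be given for two cases with fundamental fermions. For SU(3),
$\epsilon=2\Delta/321$. In the Veneziano limit of SU($N_c$) we absorb $N_c$ into
$a$ and $\epsilon$, so that $C_A=1$, $C_F=1/2$ and $\epsilon=4\hat\Delta/75$,
where $\hat\Delta=11/2-N_f/N_c$. In this second case $\epsilon$ is a continuous
parameter that can be made arbitrarily small.

The framework is the usual one of heavy quark physics. We assume that pure
Yang-Mills theory has a mass gap, we treat perturbative series as asymptotic
expansions that can be differentiated term by term, and we neglect powers of
the fermion mass over the cutoff. From now on $m$ denotes the solution of
$m(\mu)=\mu$, and $a$ denotes $a(m)$. Three known results are needed.

(a) {\it Decoupling.} Below $m$ the gluons are described by pure Yang-Mills
theory. Its coupling at $\mu=m$ is\cite{dec}
\begin{equation}
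\bar a=a\left[1+d_2a^2+d_3a^3+O(a^4)\right],
\label{dec}
\end{equation}
where, for the simultaneous decoupling of all $N_f$ flavors,
\begin{eqnarray}
d_2&=&\left(\tfrac{32}{9}C_A-\tfrac{13}{3}C_F\right)T,\nonumber\\
d_3&=&\Big[\left(\tfrac{11347}{324}-\tfrac{5}{24}\zeta_3\right)C_A^2
+\left(\tfrac{5998}{81}-\tfrac{1273}{12}\zeta_3\right)C_AC_F
-\left(\tfrac{194}{9}-\tfrac{95}{3}\zeta_3\right)C_F^2\Big]T\nonumber\\
&&+\Big[\left(\tfrac{245}{81}-\tfrac72\zeta_3\right)C_A
+\left(\tfrac{412}{81}-7\zeta_3\right)C_F\Big]T^2 .
\end{eqnarray}
Every gluonic scale, such as a glueball mass or the square root of the string
tension, has the form $M_{gl}=k\,\Lambda_{YM}$, with a number $k$ that belongs to
the pure gauge theory. Operators of dimension six give relative corrections of
order $\Lambda_{YM}^2/m^2$.\cite{ALPHA}

(b) {\it Yang-Mills running.} Let $\bar\beta_n$ be $\beta_n$ at $N_f=0$, and let
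$b_n=\bar\beta_n/\bar\beta_0$. Then $\bar\beta_0=\frac{11}{3}C_A$ and
$b_1/2\bar\beta_0=51/121$. With the standard normalization of $\Lambda_{YM}$,
integration of the beta function gives
\begin{equation}
2\bar\beta_0\ln\frac{m}{\Lambda_{YM}}=\frac1{\bar a}+b_1\ln(\bar\beta_0\bar a)
+(b_2-b_1^2)\,\bar a+\frac{b_3-2b_1b_2+b_1^3}{2}\,\bar a^2+O(\bar a^3).
\label{run}
\end{equation}

(c) {\it The meson.} The pole mass is
$M=m[1+4C_Fa+p_2a^2+O(a^3)]$, with\cite{pole}
\begin{eqnarray}
p_2&=&\left(-\tfrac{71}{8}+5\pi^2+12\zeta_3-8\pi^2\ln2\right)C_F^2
+\left(\tfrac83\pi^2-\tfrac{143}{6}\right)C_FT\nonumber\\
&&+\left(\tfrac{1111}{24}-\tfrac43\pi^2-6\zeta_3+4\pi^2\ln2\right)C_FC_A .
\end{eqnarray}
The meson is a Coulomb bound state with\cite{pNR,CN}
$M_P=2M[1-2\pi^2C_F^2a^2+O(a^3\ln a)]$. The logarithm arises from the
Yang-Mills running between $m$ and the Bohr momentum. Therefore
\begin{equation}
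h(a)\equiv\ln\frac{M_P}{2m}=4C_Fa+h_2a^2+O(a^3\ln a),\qquad
h_2=p_2-(8+2\pi^2)C_F^2 .
\label{h}
\end{equation}
The leading nonperturbative correction is of relative order
$(\Lambda_{YM}/ma)^4$.\cite{VL}

By Eq.~(\ref{run}), the power corrections in (a) and (c) vanish faster than any
power of $a$. They do not affect the coefficients derived below. We return to
their size at integer $N_f$ in Sec.~\ref{2e}.

\subsection{Phase diagram and the mass ratio}\label{2b}

In the phase diagram of Ref.~\refcite{MY}, the line of fixed points
$a=a_*(\epsilon)$ separates an asymptotically free phase $S_1$, with $a<a_*$,
from a phase $S_2$, with $a>a_*$. We consider the weakly coupled parts of both
phases, away from the bulk transition.

In either phase, the mass ratio is a function of $a$ alone.
Equation~(\ref{dec}) gives $1/\bar a=1/a-d_2a-d_3a^2+O(a^3)$ and
$\ln\bar a=\ln a+d_2a^2+O(a^3)$. Inserting these in Eq.~(\ref{run}) and adding
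$2\bar\beta_0h$, we find for $L\equiv\ln(M_P/2\Lambda_{YM})=-\ln(2R)$
\begin{equation}
2\bar\beta_0L(a)=\frac1a+b_1\ln(\bar\beta_0a)+l_1a+l_2a^2+O(a^3\ln a),
\label{L}
\end{equation}
where
\begin{eqnarray}
l_1&=&b_2-b_1^2-d_2+8\bar\beta_0C_F,\nonumber\\
l_2&=&\tfrac12(b_3-2b_1b_2+b_1^3)-d_3+b_1d_2+2\bar\beta_0h_2 .
\end{eqnarray}
The coefficients are collected in Table~\ref{t1}.

\begin{table}[htbp]
\caption{Input coefficients, each to the order in $\epsilon$ that is needed.}
\label{t1}
\begin{center}\footnotesize
\begin{tabular}{lll}
\hline
 & SU(3) & Veneziano limit\\
\hline
$\beta_1$ & $-107+2033\epsilon$ & $-12.5+81.25\epsilon$\\
$\beta_2$ & $-1546.542+13000.5\epsilon+155038.5\epsilon^2$ &
$-58.4167+165.625\epsilon+729.167\epsilon^2$\\
$\beta_3$ & $31649.78-1227217\epsilon$ & $432.864-5836.59\epsilon$\\
$\beta_4$ & $1072805$ & $5046.99$\\
$g_1$ & $7.66667+89.1667\epsilon$ & $2.58333+10.4167\epsilon$\\
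$g_2$ & $-408.397+8154.24\epsilon$ & $-44.2508+315.501\epsilon$\\
$g_3$ & $-7367.72$ & $-286.113$\\
$b_1,b_2,b_3$ & $9.27273,\ 129.8636,\ 2658.451$ & $3.09091,\ 14.42929,\ 86.0433$\\
$d_2$ & $40.3333-392.333\epsilon$ & $3.81944-13.0208\epsilon$\\
$d_3$ & $515.962$ & $11.9248$\\
$h_2$ & $191.465$ & $23.1673$\\
$l_1$ & $120.880+392.333\epsilon$ & $15.7228+13.0208\epsilon$\\
$l_2$ & $4593.95$ & $182.961$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Signature at the fixed point}\label{2c}

The coupling $a_*$ depends on the scheme, so we eliminate it in favor of
$\epsilon$, as is done for critical exponents.\cite{RS} Write the line of fixed
points as
\begin{equation}
\epsilon=a_*\left(1+e_1a_*+e_2a_*^2+e_3a_*^3+\dots\right).
\label{eps}
\end{equation}
Solving $\beta_0+\beta_1a_*+\beta_2a_*^2+\dots=0$ order by order gives
\begin{eqnarray}
-B_0e_1&=&\beta_1^{(1)}+\beta_2^{(0)},\nonumber\\
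-B_0e_2&=&\beta_1^{(1)}e_1+\beta_2^{(1)}+\beta_3^{(0)},\label{e}\\
-B_0e_3&=&\beta_1^{(1)}e_2+\beta_2^{(1)}e_1+\beta_2^{(2)}+\beta_3^{(1)}+\beta_4^{(0)}.
\nonumber
\end{eqnarray}
In particular, from Eq.~(\ref{low}),
\begin{equation}
e_1=\frac{287C_A^2-1208C_AC_F-924C_F^2}{24K}.
\end{equation}
The inverse of the series (\ref{eps}) is
\begin{equation}
a_*=\epsilon-e_1\epsilon^2+(2e_1^2-e_2)\epsilon^3
-(5e_1^3-5e_1e_2+e_3)\epsilon^4+\dots,
\label{astar}
\end{equation}
and hence
\begin{eqnarray}
1/a_*&=&1/\epsilon+e_1+(e_2-e_1^2)\epsilon+(e_3-3e_1e_2+2e_1^3)\epsilon^2+\dots,
\nonumber\\
\ln(a_*/\epsilon)&=&-e_1\epsilon+(\tfrac32e_1^2-e_2)\epsilon^2+\dots.
\label{inv}
\end{eqnarray}
Substitution in Eq.~(\ref{L}) yields our first result:
\begin{equation}
R_*=\frac12\,(\bar\beta_0\epsilon)^{-51/121}
\exp\left[-\frac{1}{2\bar\beta_0}
\left(\frac1\epsilon+e_1+s_1\epsilon+s_2\epsilon^2\right)
+O(\epsilon^3\ln\epsilon)\right],
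\label{Rgen}
\end{equation}
where
\begin{eqnarray}
s_1&=&l_1^{(0)}+e_2-e_1^2-b_1e_1,\nonumber\\
s_2&=&l_2^{(0)}+l_1^{(1)}-e_1l_1^{(0)}+e_3-3e_1e_2+2e_1^3
+b_1(\tfrac32e_1^2-e_2).
\label{s}
\end{eqnarray}
Since $kR_*$ is a ratio of physical masses and $\epsilon$ is fixed by the field
content, $s_1$ and $s_2$ are scheme independent.

For SU(3), $s_1=-188.544$ and $s_2=11024.4$ (the $e_n$ are in Table~\ref{t2}).
This gives Eq.~(\ref{R3}), whose prefactor is exactly
$\frac12(321/22)^{51/121}\exp(11675/56496)$. In the Veneziano limit,
$s_1=-17.9737$ and $s_2=405.04$, so that
\begin{equation}
R_*=1.2761\,\hat\Delta^{-51/121}
\exp\left[-\frac{225}{88\hat\Delta}+0.1307\,\hat\Delta-0.1571\,\hat\Delta^2
+O(\hat\Delta^3\ln\hat\Delta)\right].
\end{equation}
The leading term in the exponent agrees with Ref.~\refcite{MMN}.

Note that $1/a_*$ stands in the exponent, so the three-loop beta function
already affects the constant prefactor. For SU(3), the estimate (\ref{old}) with
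the two-loop $\alpha^*$ and $M_P=2m$ is
$R_*=\frac12\exp(-321/44\Delta+19/22)$. As $\Delta\to0$, it is too small by the
unbounded factor $1.60\,\Delta^{-51/121}$.

One can also express $R_*$ through $\gamma_*$. Inserting Eq.~(\ref{astar}) in
$\gamma(a)$ gives
\begin{equation}
u\equiv\frac{\gamma_*}{6C_F}=\epsilon\,(1+f_1\epsilon+f_2\epsilon^2+f_3\epsilon^3+\dots),
\qquad f_1=g_1^{(0)}-e_1 .
\end{equation}
This has the form of Eq.~(\ref{eps}), so Eq.~(\ref{inv}) applies with
$(a_*,\epsilon,e_n)\to(\epsilon,u,f_n)$. Then Eq.~(\ref{Rgen}) becomes
\begin{eqnarray}
\frac{M_P}{\Lambda_{YM}}&=&2\left(\frac{11C_A\gamma_*}{18C_F}\right)^{51/121}
\exp\bigg[\frac{9C_F}{11C_A\gamma_*}+\frac{7}{22}+\frac{3C_F}{44C_A}\nonumber\\
&&\hspace{3.3cm}+\,\frac{t_1u+t_2u^2}{2\bar\beta_0}
+O(\gamma_*^3\ln\gamma_*)\bigg],
\label{Rgam}
\end{eqnarray}
with
\begin{eqnarray}
t_1&=&s_1+f_2-f_1^2-b_1f_1,\nonumber\\
t_2&=&s_2-f_1s_1+f_3-3f_1f_2+2f_1^3+b_1(\tfrac32f_1^2-f_2).
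\end{eqnarray}
The term containing $t_1$ and $t_2$ equals $-1.865\gamma_*+11.69\gamma_*^2$ for
SU(3), and $-1.490\gamma_*+9.060\gamma_*^2$ in the Veneziano limit. Thus the
ratio of masses and their common exponent are not independent. In practice this
series requires a smaller $\Delta$ than Eq.~(\ref{R3}) does.

\subsection{Signature in the phases $S_1$ and $S_2$}\label{2d}

Near the upper end of the window the fixed point is approached very slowly,
because $\omega\simeq2B_0\epsilon^2$. For SU(3) with $N_f=16$, one has
$\omega\simeq0.0022$. Halving a small deviation $a-a_*$ then requires lowering
$m$ by a factor of about $10^{137}$. We therefore need a relation that holds at
$a\neq a_*$.

Let us vary $m^{(0)}$ at fixed cutoff and bare coupling. The trajectory $a(\mu)$
does not change, and at a fixed reference scale $\mu_0$ we have
$m(\mu_0)\propto m^{(0)}$. Since
\begin{equation}
\ln m(\mu_0)=\ln m-\int_m^{\mu_0}\gamma(a(\mu))\,\frac{d\mu}{\mu},
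\end{equation}
it follows that $d\ln m^{(0)}/d\ln m=1+\gamma(a)$. Now $M_P=2me^{h}$ and
$M_{gl}/M_P=\frac{k}{2}e^{-L}$. With a prime denoting $\partial/\partial a$ at
fixed $N_f$, we obtain
\begin{eqnarray}
\eta_P&=&\frac{1+\dot a\,h'}{1+\gamma},\label{etaP}\\
\delta&=&-\frac{\dot a\,L'}{1+\gamma}
=-\frac{(\beta_0+\beta_1a+\beta_2a^2+\dots)\,D(a)}{\bar\beta_0\,(1+\gamma)},
\label{delta}
\end{eqnarray}
where, by Eq.~(\ref{L}),
\begin{equation}
D(a)\equiv-2\bar\beta_0a^2L'=1-b_1a-l_1a^2-2l_2a^3+O(a^4\ln a).
\end{equation}
The constant $k$ has dropped out. The key point is that the factor $a^2$ in
$\dot a$ cancels the double pole of $L'$. As a result, $\delta$ is regular at
$a=0$ and is of the same order as $\eta_P-\eta_*$.

More precisely, logarithms first enter $\eta_P$ and $\delta$ at order
$a^4\ln a$, and all coefficients are polynomials in $\epsilon$. Hence on an
interval $0\le a\le a_0$ both functions have three derivatives that are bounded
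uniformly for small $\epsilon$. Moreover,
\begin{equation}
\delta'=\frac{3K}{11}+O(a)+O(\epsilon).
\end{equation}
Choose $a_0$ small and independent of $\epsilon$, and take $\epsilon$ small
enough that $a_*<a_0$. Then $\delta'$ is bounded below by a positive constant,
and $\delta$ can replace $a$ as the coordinate on the interval. The function
$\eta_P(\delta)$ also has three uniformly bounded derivatives.

At $a=a_*$ we have $\dot a=0$, so $\delta=0$ and $\eta_P=\eta_*$. Taylor's
formula at this point reads
\begin{equation}
\eta_P=\eta_*-w\,\delta-v\,\delta^2+O(\delta^3),
\end{equation}
with a remainder that is uniform in $\epsilon$. This is Eq.~(\ref{main}). It
remains to calculate $w$ and $v$.

At the fixed point $\partial\dot a/\partial a=\omega=2a_*^2B$, where
\begin{equation}
B=-(\beta_1+2\beta_2a_*+3\beta_3a_*^2+4\beta_4a_*^3+\dots).
\end{equation}
Differentiating Eqs.~(\ref{etaP}) and (\ref{delta}) there, we find
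\begin{equation}
w=-\frac{\eta_P'}{\delta'}\bigg|_{a_*}=\frac{\bar\beta_0N}{B\,D(a_*)},\qquad
N\equiv\frac{\gamma'(a_*)}{1+\gamma_*}-\omega\,h'(a_*).
\label{w}
\end{equation}
Each of $N$, $B$ and $D$ is known through order $\epsilon^3$. Their expansions
follow from Eq.~(\ref{astar}) and Table~\ref{t1}, and are listed in
Table~\ref{t2}. For any group and representation, the first two terms are
\begin{equation}
w=w_0\left[1+\left(\tfrac{91}{33}C_A-8C_F-2e_1\right)\epsilon+\dots\right],
\qquad w_0=\frac{22C_F}{7C_A+11C_F}.
\label{w0}
\end{equation}
For SU(3), the last row of Table~\ref{t2} gives Eq.~(\ref{w3}). In the
Veneziano limit it gives
\begin{equation}
w=\frac{22}{25}+0.1132\,\hat\Delta+0.0130\,\hat\Delta^2+0.0468\,\hat\Delta^3
+O(\hat\Delta^4\ln\hat\Delta).
\end{equation}

\begin{table}[htbp]
\caption{Each quantity has the form $1+x_1\epsilon+x_2\epsilon^2+x_3\epsilon^3+\dots$,
and the entries are $x_1,x_2,x_3$. In the first row the expansion variable is
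$a_*$.}
\label{t2}
\begin{center}\footnotesize
\begin{tabular}{l|rrr|rrr}
\hline
 & \multicolumn{3}{c|}{SU(3)} & \multicolumn{3}{c}{Veneziano limit}\\
\hline
$\epsilon/a_*$ ($e_n$) & $-4.54634$ & $-330.912$ & $6833.9$ & $-1.82667$ & $-36.0058$ & $263.075$\\
$u/\epsilon$ ($f_n$) & $12.21301$ & $122.731$ & $3051.6$ & $4.41$ & $18.2829$ & $150.332$\\
$B/B_0$ & $9.90732$ & $-998.955$ & $-7007.5$ & $2.84667$ & $-113.314$ & $-359.957$\\
$D(a_*)$ & $-9.27273$ & $-163.037$ & $-14131.1$ & $-3.09091$ & $-21.3689$ & $-568.301$\\
$N/6C_F$ & $7.33333$ & $-1276.18$ & $-15214.1$ & $2.16667$ & $-138.878$ & $-635.706$\\
$w/w_0$ & $6.69874$ & $-26.58$ & $6693$ & $2.41091$ & $5.193$ & $350.3$\\
\hline
\end{tabular}
\end{center}
\end{table}

To find $v$ at leading order, set $\epsilon=0$. Then $a_*=0$, $\eta_*=1$ and
$\dot a h'=O(a^3)$, and Eqs.~(\ref{etaP}) and (\ref{delta}) become
\begin{eqnarray}
\eta_P&=&1-6C_Fa+C_F(33C_F-14C_A)a^2+O(a^3),\nonumber\\
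\delta&=&\frac{3K}{11}\,a\left[1+\left(e_1+\tfrac{21}{11}C_A-3C_F\right)a+O(a^2)\right].
\end{eqnarray}
Thus $\eta_P+w_0\delta=1+C_F(15C_F-\frac{28}{11}C_A+6e_1)a^2+O(a^3)$, and
\begin{equation}
v=\frac{11C_F\,(28C_A-165C_F-66e_1)}{9K^2}+O(\epsilon).
\end{equation}
The leading term is $0.2102$ for SU(3) and $0.2584$ in the Veneziano limit.

These formulas have three consequences.

(a) The sign of $\delta$ is that of the beta function. As $m^{(0)}$ decreases,
$M_{gl}/M_P$ rises toward $kR_*$ in $S_1$ and falls toward $kR_*$ in $S_2$.

(b) Close to the fixed point, $\eta_P-\eta_*\simeq-w\delta$ and
$\eta_{gl}-\eta_*\simeq(1-w)\delta$. By Eq.~(\ref{scal}), $\eta_X-\eta_*$ is
proportional to $c_X$, with a factor that does not depend on $X$. Therefore
\begin{equation}
\frac{c_{gl}}{c_P}=1-\frac1w=\frac{11C_F-7C_A}{22C_F}+O(\epsilon).
\label{c}
\end{equation}
The leading term is $-19/88$ for SU(3), $-3/22$ in the Veneziano limit, and
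$2/11$ for adjoint fermions. Any other Coulomb bound state $X$ of $n$ fermions
has mass $nM[1+O(a^2)]$. This changes $h'$ by $O(a)$ and $N$ by
$O(\epsilon^3)$, so that $c_X/c_P=1+O(\epsilon^3)$.

(c) The scale $M_{gl}^{\,w}M_P^{\,1-w}$ has the logarithmic slope
$\eta_P+w\delta=\eta_*+O(\delta^2)$. It obeys the scaling law up to errors of
second order in $a-a_*$, whereas each mass separately has an error of first
order.

The calculation can be checked in three ways.

(1) The rows $u/\epsilon$ and $B/B_0$ of Table~\ref{t2} reproduce the scheme
independent series for $\gamma_*$ and $\omega$ of Ref.~\refcite{RS}. For example,
they give $\gamma_*=0.049844\Delta+3.7928\times10^{-3}\Delta^2
+2.3747\times10^{-4}\Delta^3+3.6789\times10^{-5}\Delta^4$ for SU(3).

(2) Equation~(\ref{main}) must hold even at $a=0$, where $\eta_P=1$ and
$\delta=-\beta_0/\bar\beta_0$. For SU(3), $\delta=-2\Delta/33$, and the right-hand
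side is $1-0.049844\Delta-0.001308\Delta^2+O(\Delta^3)$. This is indeed
$1/(1+\gamma_*)$.

(3) In ${\cal N}=1$ supersymmetric QCD, holomorphy gives
$\Lambda_{YM}^{3N_c}\propto(m^{(0)})^{N_f}$ for every coupling, while
$\eta_*=N_f/3N_c$.\cite{IS} Hence $w=1$ exactly. At leading order
Eq.~(\ref{w}) reads $w=\bar\beta_0\gamma'(0)/|\beta_1^{(0)}|$. The supersymmetric
values $\bar\beta_0=3N_c$, $\gamma'(0)=4C_F$ and $\beta_1^{(0)}=-12N_cC_F$ give
$w=1$, as they should.

\subsection{Lattice computer simulations}\label{2e}

Table~\ref{t3} shows the results for SU(3) at integer $N_f$. For the scalar
glueball we use the pure gauge values $M_{0^{++}}\simeq3.4\sqrt\sigma$ and
$\Lambda_{YM}\simeq0.54\sqrt\sigma$.\cite{AT} They give $k\simeq6.3$, with an
uncertainty of about five percent.

\begin{table}[htbp]
\caption{Results for SU(3). The three central columns give $R_*$ from
Eq.~(\ref{R3}), with the exponent truncated at the indicated order. The glueball
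ratio uses the last of them.}
\label{t3}
\begin{center}\footnotesize
\begin{tabular}{c|c|ccc|c|cr}
\hline
$N_f$ & $R_*$, Eq.~(\ref{old}) & $\Delta^0$ & $\Delta^1$ & $\Delta^2$ &
$M_{0^{++}}/M_P$ & $w$ & $c_{gl}/c_P$\\
\hline
16 & $5.5\cdot10^{-7}$ & $1.174\cdot10^{-6}$ & $1.205\cdot10^{-6}$ &
$1.199\cdot10^{-6}$ & $7.6\cdot10^{-6}$ & 0.840 & $-0.19$\\
15 & 0.0092 & 0.0124 & 0.0134 & 0.0128 & 0.081 & 0.877 & $-0.14$\\
14 & 0.064 & 0.070 & 0.080 & 0.071 & 0.45 & 0.92 & $-0.08$\\
13 & 0.15 & 0.14 & 0.17 & 0.13 & 0.8 & 0.99 & $-0.01$\\
12 & 0.23 & 0.20 & 0.25 & 0.17 & 1.1 & 1.08 & $0.08$\\
\hline
\end{tabular}
\end{center}
\end{table}

The last term of the series changes $R_*$ by $0.5\%$, $4\%$ and $11\%$ at
$N_f=16$, $15$ and $14$. Power corrections are negligible at $N_f=16$. At
$N_f\le15$ the Coulomb binding energy is smaller than $\Lambda_{YM}$, so the
estimate of Ref.~\refcite{VL} does not apply. We then expect a relative error in
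$M_P$ of at most order $R$, but we have not calculated it. At $N_f=13$ and $12$
the series does not settle and the scales are not separated, so those two rows
are only indicative.

The table refines the statement\cite{M2} that glueballs are much lighter than
mesons for $N_f\ge14$. The hierarchy is large at $N_f=16$ and $15$, but it is
only a factor of about two at $N_f=14$. It is not expected at $N_f=12$.

As stressed in Ref.~\refcite{M2}, the sixteen flavor theory has to be simulated
in the phase $S_2$. This is where Eq.~(\ref{main}) is most useful. As an
illustration, take $a=0.02$, or $\alpha\simeq0.25\simeq6\alpha^*$. With all
coefficients evaluated at $N_f=16$, the truncated series (\ref{etaP}) and
(\ref{delta}) give $\eta_P=0.8854$ and $\delta=0.1039$. A pure power law would
return an anomalous dimension of $0.129$ from the meson and $0.011$ from the
glueball. Equation~(\ref{main}) returns $0.028$ with the linear term and $0.026$
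with the quadratic term included. The fixed point value is $\gamma_*=0.026$.
This example shows the size of the cancellation within perturbation theory; it
is not an independent test.

The slopes in Eq.~(\ref{main}) can be measured at a single bare coupling, and
any gluonic scale may be used for $M_{gl}$. Mesonic and gluonic scales have
already been measured on common ensembles.\cite{DLPPR,KMI} In fits of the type
used in Ref.~\refcite{Cheng}, Eq.~(\ref{c}) would fix the correction amplitude of
a gluonic observable in terms of the mesonic one. It also predicts that, near
the upper end of the window, the former is at least four times smaller in the
cases considered here. The volume must be large compared with
$\Lambda_{YM}^{-1}$. We make no comparison with simulation data in this paper.

\section{Final comments}\label{sec3}

We close with three remarks on the scope of the results.

a) The calculation is an asymptotic expansion about the upper end of the window.
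It does not locate the lower end or describe the conformal phase transition
there.

b) Only the values of $w$ and $v$ rely on weak coupling. The linear part of
Eq.~(\ref{main}) holds near any fixed point with one dominant irrelevant
coupling, provided $c_{gl}\neq c_P$. An error in $w$ enters multiplied by the
measured quantity $\delta$, and so disappears at the fixed point. With data at
two bare couplings, $w$ can itself be measured as $-d\eta_P/d\delta$.

c) Equations~(\ref{Rgen}), (\ref{Rgam}) and (\ref{w}) hold for any simple gauge
group and representation. Evaluating them in another theory requires only the
color factors in the published coefficients.

\begin{thebibliography}{99}

\bibitem{Weg} F.~J.~Wegner, Phys. Rev. B {\bf 5}, 4529 (1972).

\bibitem{PHA} V.~Privman, P.~C.~Hohenberg and A.~Aharony, in {\it Phase
Transitions and Critical Phenomena}, Vol.~14, eds. C.~Domb and J.~L.~Lebowitz
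(Academic Press, 1991).

\bibitem{M1} V.~A.~Miransky, Phys. Rev. D {\bf 59}, 105003 (1999).

\bibitem{M2} V.~A.~Miransky, {\it Conformal phase transition in QCD like theories
and beyond}, arXiv:1004.2071.

\bibitem{DZ} L.~Del Debbio and R.~Zwicky, arXiv:1005.2371; arXiv:1009.2894.

\bibitem{DLPPR} L.~Del Debbio, B.~Lucini, A.~Patella, C.~Pica and A.~Rago,
arXiv:1004.3206.

\bibitem{MMN} R.~Marcarelli, N.~Miesch and E.~T.~Neil, arXiv:2207.07113.

\bibitem{CN} H.~S.~Chung and D.~Nogradi, Phys. Rev. D {\bf 107}, 074039 (2023),
arXiv:2302.06411.

\bibitem{ALPHA} M.~Bruno {\it et al.}, arXiv:1410.8374; A.~Athenodorou {\it et
al.}, arXiv:1809.03383.

\bibitem{SD} Y.~Aoki {\it et al.}, arXiv:1201.4157.

\bibitem{Cheng} A.~Cheng, A.~Hasenfratz, Y.~Liu, G.~Petropoulos and D.~Schaich,
arXiv:1401.0195.

\bibitem{Has} M.~Hasenbusch, F.~Parisen Toldin, A.~Pelissetto and E.~Vicari,
J. Stat. Mech. (2007) P02016.

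\bibitem{beta} P.~A.~Baikov, K.~G.~Chetyrkin and J.~H.~K\"uhn, Phys. Rev. Lett.
{\bf 118}, 082002 (2017); F.~Herzog, B.~Ruijl, T.~Ueda, J.~A.~M.~Vermaseren and
A.~Vogt, JHEP {\bf 02}, 090 (2017).

\bibitem{gam} K.~G.~Chetyrkin, Phys. Lett. B {\bf 404}, 161 (1997);
J.~A.~M.~Vermaseren, S.~A.~Larin and T.~van Ritbergen, Phys. Lett. B {\bf 405},
327 (1997).

\bibitem{BZ} W.~E.~Caswell, Phys. Rev. Lett. {\bf 33}, 244 (1974); T.~Banks and
A.~Zaks, Nucl. Phys. B {\bf 196}, 189 (1982).

\bibitem{dec} K.~G.~Chetyrkin, B.~A.~Kniehl and M.~Steinhauser, Nucl. Phys. B
{\bf 510}, 61 (1998); A.~G.~Grozin, M.~H\"oschele, J.~Hoff and M.~Steinhauser,
JHEP {\bf 09}, 066 (2011), Eq.~(3.5) at $x=1$, $n_l=0$.

\bibitem{pole} N.~Gray, D.~J.~Broadhurst, W.~Grafe and K.~Schilcher, Z. Phys. C
{\bf 48}, 673 (1990).

\bibitem{pNR} N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Rev. Mod. Phys.
{\bf 77}, 1423 (2005).

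\bibitem{VL} M.~B.~Voloshin, Nucl. Phys. B {\bf 154}, 365 (1979); H.~Leutwyler,
Phys. Lett. B {\bf 98}, 447 (1981).

\bibitem{MY} V.~A.~Miransky and K.~Yamawaki, Phys. Rev. D {\bf 55}, 5051 (1997).

\bibitem{RS} T.~A.~Ryttov, Phys. Rev. Lett. {\bf 117}, 071601 (2016);
T.~A.~Ryttov and R.~Shrock, Phys. Rev. D {\bf 94}, 125005 (2016); Phys. Rev. D
{\bf 95}, 105004 (2017).

\bibitem{IS} K.~Intriligator and N.~Seiberg, arXiv:hep-th/9509066.

\bibitem{AT} A.~Athenodorou and M.~Teper, JHEP {\bf 11}, 172 (2020); JHEP
{\bf 12}, 082 (2021).

\bibitem{KMI} Y.~Aoki {\it et al.} (LatKMI Collaboration), arXiv:1310.0963.

\end{thebibliography}

\end{document}
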